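\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\w}{\mathbf{W}_{1,p}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\allowdisplaybreaks

\begin{document}
\title[Lane--Emden systems with sub-natural growth]{Entire solutions of
quasilinear Lane--Emden systems with sub-natural growth: existence, bilateral
estimates, and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system
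$$-\Delta_p u=\sigma\,v^a,\qquad -\Delta_p v=\sigma\,u^b\qquad\text{in }\R^n,$$
where $\sigma$ is an arbitrary nonnegative locally finite measure, in the full
sub-natural range $a,b>0$, $ab<(p-1)^2$. We characterize the measures $\sigma$
for which there is a nontrivial solution with $\inf u=\inf v=0$, determine this
solution pointwise up to multiplicative constants, and show that it is unique.
The proofs rest on a domination principle and a weighted Hardy inequality for
Wolff potentials. Measure data, $\Ac$-Laplace operators, and fractional systems
are also covered. Uniqueness is shown to fail when the two equations have
different coefficients, even smooth radial ones.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The subject of this paper is the quasilinear Lane--Emden system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
-\Delta_p u=\sigma\,v^a,\qquad -\Delta_p v=\sigma\,u^b\qquad\text{in }\R^n,\\[2pt]
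\inf_{\R^n}u=\inf_{\R^n}v=0,
\end{array}\right.
\end{equation}
where $\Delta_p$ is the $p$-Laplacian, $\sigma\ne0$ is a nonnegative locally
finite measure, and the growth is \emph{sub-natural}:
\begin{equation}\label{range}
0<b\le a,\qquad \rho:=\frac{ab}{(p-1)^2}<1.
\end{equation}
The ordering of $a$ and $b$ is only a normalization, and $a$ may be larger than
$p-1$. A solution is a pair of nonnegative $p$-superharmonic functions
$u\in L^b_{\rm loc}(d\sigma)$, $v\in L^a_{\rm loc}(d\sigma)$ whose Riesz
measures are $v^a d\sigma$ and $u^b d\sigma$. It may be unbounded, and need not
have a limit at infinity. We take $1<p<n$, because for $p\ge n$ nonnegative
$p$-superharmonic functions on $\R^n$ are constant.

We will answer three questions: for which $\sigma$ a nontrivial solution exists,
how large it is at each point, and whether it is unique.

For the single equation $-\Delta_p u=\sigma u^q$, $0<q<p-1$, these questions go
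back to Brezis and Kamin \cite{BK}, who treated bounded solutions for $p=2$.
Cao and Verbitsky characterized the existence of finite energy solutions in
\cite{CV1}, and of general solutions in \cite{CV2}, where they introduced an
intrinsic potential built from localized weighted norm inequalities. Matching
upper and lower bounds for all solutions are due to Verbitsky \cite{V2}, and
uniqueness of reachable solutions to Phuc and Verbitsky \cite{PV}.

Much less is known for systems. For $p=2$ and $\sigma=1$, existence and
uniqueness in bounded smooth domains were proved by Dalmasso \cite{Da}. The work
closest to ours is that of da Silva and do \'O \cite{SO}, who studied
\eqref{sys} for $a,b<p-1$. Under a capacity condition on $\sigma$ they
constructed a minimal solution which obeys bounds of Brezis--Kamin type, and
they described the measures for which some solution obeys those bounds. The
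upper and lower bounds there do not match, and the upper one is obtained only
for the solution constructed. Related results for the fractional Laplacian are
in \cite{Si}. To our knowledge, all three questions have remained open for
general $\sigma$ and $a\ne b$, including the case $p=2$.

Our answers are expressed through the Wolff potential \cite{HW}
$$
\w\sigma(x)=\int_0^\infty\Big(\frac{\sigma(B(x,t))}{t^{n-p}}\Big)^{\frac1{p-1}}\frac{dt}{t},
$$
and a second potential adapted to the system. For a ball $B$, let $\sigma_B$ be
the restriction of $\sigma$ to $B$, and let $\kappa(B)\in[0,\infty]$ be the
least constant such that
\begin{equation}\label{kappa}
\int_B\Big[\w\big((\w\nu)^b\,d\sigma_B\big)\Big]^a\,d\sigma
\le\kappa(B)\,\nu(\R^n)^{\rho}
\end{equation}
for all finite measures $\nu\ge0$. In analogy with \cite{CV2}, we put
\begin{equation}\label{Kdef}
\K\sigma(x)=\int_0^\infty
\Big(\frac{\kappa(B(x,t))^{\frac1{1-\rho}}}{t^{n-p}}\Big)^{\frac1{p-1}}\frac{dt}{t}.
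\end{equation}
We also need the exponents
$$
\gamma_1=\frac{(p-1)(p-1+a)}{(p-1)^2-ab},\qquad
\gamma_2=\frac{(p-1)(p-1+b)}{(p-1)^2-ab}.
$$

\begin{theorem*}
Let $1<p<n$, and assume \eqref{range}. System \eqref{sys} has a nontrivial
solution if and only if
\begin{equation}\label{crit}
\int_1^\infty\Big(\frac{\sigma(B(0,t))+\kappa(B(0,t))^{\frac1{1-\rho}}}{t^{n-p}}\Big)^{\frac1{p-1}}
\frac{dt}{t}<\infty.
\end{equation}
In that case the nontrivial solution is unique, and at every point of $\R^n$
\begin{equation}\label{mainest}
u\approx\Phi:=(\w\sigma)^{\gamma_1}+\K\sigma,\qquad v\approx\w(\Phi^b\,d\sigma),
\end{equation}
with constants of equivalence that depend only on $n,p,a,b$.
\end{theorem*}

We prove this for the more general problem
\begin{equation}\label{sysdata}
\left\{\begin{array}{l}
-\Delta_p u=\sigma\,v^a+\omega_1,\qquad -\Delta_p v=\sigma\,u^b+\omega_2\qquad\text{in }\R^n,\\[2pt]
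\inf_{\R^n}u=c_1,\qquad\inf_{\R^n}v=c_2,
\end{array}\right.
\end{equation}
where $c_i\ge0$, and the measures $\omega_i\ge0$ do not charge sets of zero
$p$-capacity. In particular, under \eqref{crit} the positive entire solutions of
the two equations in \eqref{sys} are in one-to-one correspondence with the pairs
$(\inf u,\inf v)\in[0,\infty)^2$. For bounded solutions, and for solutions with
$u$ of finite energy, the criterion reduces to an explicit condition on
$\w\sigma$ (Corollary~\ref{energy}).

The order of the exponents in \eqref{kappa} matters. If $\sigma$ is Lebesgue
measure on a ball and $a\ge\frac{n(p-1)}{n-p}$, then \eqref{sys} has a bounded
solution, while \eqref{kappa} with $a$ and $b$ interchanged fails for a Dirac
mass $\nu$.

The scalar theory uses the maximal function associated with the Riesz measure of
the solution. A system has two Riesz measures, which in general are not
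comparable. This is a real obstruction: if $\sigma$ is replaced by two different
coefficients $\sigma_1,\sigma_2$, there can be a continuum of bounded solutions
vanishing at infinity, even when $\sigma_1,\sigma_2$ are smooth and radial and
have bounded potentials (Theorem~\ref{counter}). For a common coefficient we
pass from one Riesz measure to the other by means of the inequality
$$
\int_{\R^n}\frac{(\w\omega)^{a+p-1}}{(\w\nu)^b}\,\frac{d\mu}{(\w\mu)^{p-1}}
\le C\int_{\R^n}\frac{(\w\omega)^a}{(\w\nu)^b}\,d\omega,\qquad a>b>0,
$$
in which the three measures $\omega,\nu,\mu$ are unrelated.

The paper is arranged as follows. Notation and known facts are collected in
Sec.~\ref{preli}. In Sec.~\ref{ineq} we prove the integral inequalities and
derive the pointwise estimates. Solutions are constructed in Sec.~\ref{exist},
and other operators are discussed in Sec.~\ref{other}. Sec.~\ref{unique}
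contains the proof of uniqueness and the counterexample.

\section{Preliminaries}\label{preli}

We write $M^+$ for the cone of nonnegative locally finite Borel measures on
$\R^n$, $\|\mu\|=\mu(\R^n)$, and $\mu_E$ for the restriction of $\mu$ to $E$. If
$B=B(x,t)$ is an open ball, then $kB=B(x,kt)$. A measure is \emph{diffuse} if it
vanishes on sets of zero $p$-capacity. Unless stated otherwise, $c$ and $C$ are
positive constants depending only on $n$ and the exponents involved. We set
$s=\frac1{p-1}$ and $p'=1+s$, so that
\begin{equation}\label{gamma}
\rho=abs^2,\qquad\gamma_1=1+as\gamma_2,\qquad\gamma_2=1+bs\gamma_1.
\end{equation}
The ratio $\theta=\gamma_2/\gamma_1\in(0,1]$ satisfies
\begin{equation}\label{theta}
as\theta=1-1/\gamma_1,\qquad b-a\theta=(p-1)(\theta-1).
\end{equation}

For $p$-superharmonic functions $w$, their generalized gradients $Dw$, and their
Riesz measures $\mu[w]=-\Delta_pw$, we refer to \cite{HKM}. Recall that an
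inequality between two such functions which holds a.e.\ holds everywhere, and
that an increasing limit of such functions is either $p$-superharmonic or
identically $+\infty$. If $w\ge0$, then $w>0$ or $w\equiv0$. Hence both
components of a solution $(u,v)\ne(0,0)$ of \eqref{sysdata} are positive
everywhere. We will use the following three theorems, in which $1<p<n$.

\begin{theorem}[\cite{KM}]\label{KM}
There is $K=K(n,p)\ge1$ such that every $p$-superharmonic function $w\ge0$ in
$\R^n$ satisfies
$$K^{-1}\,\w\mu[w]\le w-\inf_{\R^n}w\le K\,\w\mu[w].$$
\end{theorem}

\begin{theorem}[\cite{TW}]\label{TW}
If nonnegative $p$-superharmonic functions $w_j$ converge a.e.\ to a
$p$-superharmonic function $w$, then $\mu[w_j]\to\mu[w]$ weakly.
\end{theorem}

\begin{theorem}[\cite{KKT}; see also \cite{PV}, Sec.~3]\label{KKT}
Let $w\ge0$ be $p$-superharmonic in $\R^n$, with $\mu[w]$ diffuse. Then
$$\int|Dw|^{p-2}Dw\cdot\nabla\vp\,dx=\int\vp\,d\mu[w]$$
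for every quasicontinuous, compactly supported $\vp\in W^{1,p}\cap L^\infty$
that vanishes on $\{w\ge k\}$ for some $k$. Moreover, for every ball $B$,
$$\lim_{k\to\infty}\frac1k\int_{B\cap\{k\le w\le2k\}}|Dw|^p\,dx=0.$$
\end{theorem}

Positive $p$-superharmonic functions in $\R^n$ satisfy the Caccioppoli and weak
Harnack inequalities (\cite{HKM}, Ch.~3, applied to $\min(w,k)$):
\begin{gather}
\int w^{-1-\delta}|Dw|^p\vp^p\,dx\le C\int w^{p-1-\delta}|\nabla\vp|^p\,dx,
\qquad0<\delta<p-1,\label{cacc}\\
\frac1{|B|}\int_Bw^q\,dx\le C\big(\inf_Bw\big)^q,\qquad0<q<\frac{n(p-1)}{n-p}.
\label{harnack}
\end{gather}
Here $\vp\in W^{1,p}$ is nonnegative and compactly supported.

Let $L^{1,p}_0$ be the completion of $C_0^\infty(\R^n)$ in the norm
$\|\nabla\cdot\|_{L^p}$. By Wolff's inequality \cite{HW}, a measure
$\eta\in M^+$ belongs to its dual exactly when $\int\w\eta\,d\eta<\infty$. Such
an $\eta$ is diffuse, and it is the Riesz measure of a unique $p$-superharmonic
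function $\Uc\eta\in L^{1,p}_0$. One has $\inf\Uc\eta=0$, and (see \cite{CV1},
Sec.~2 and Lemma~3.7)
\begin{equation}\label{U}
\|\nabla\,\Uc\eta\|_{L^p}^p=\int\Uc\eta\,d\eta,\qquad
\eta_1\le\eta_2\ \Longrightarrow\ \Uc\eta_1\le\Uc\eta_2.
\end{equation}

In the rest of this section and in Sec.~\ref{ineq} we allow any $1<p<\infty$ and
$0<\alpha<n/p$. Put $\beta=n-\alpha p$, and
$$
\T_r\mu(x)=\int_r^\infty\Big(\frac{\mu(B(x,t))}{t^\beta}\Big)^s\frac{dt}t,\qquad
\W\mu=\W_{\alpha,p}\,\mu=\T_0\mu.
$$
The quantities $\kappa(B)$ and $\K\sigma$ are defined by \eqref{kappa} and
\eqref{Kdef} with $\W$ and $\beta$ in place of $\w$ and $n-p$. We write
$\K_r\sigma$ for the part of the integral \eqref{Kdef} over $(r,\infty)$. The
bound $\W(\mu+\nu)\le C(\W\mu+\W\nu)$ will be used without comment.

If $|x-y|\le r\le t$, then $B(x,t)\subset B(y,2t)$, and so
$\T_r\mu(x)\le2^{\beta s}\T_{2r}\mu(y)$. Thus the \emph{tails} $\T_r\mu(x)$,
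$r>0$, are either all finite or all infinite. The same is true of
$\K_r\sigma(x)$, since $\kappa(B)$ increases with $B$. It also follows that
\begin{equation}\label{split}
c\,\T_r\mu(x)\le\W\mu(y)\le\W\mu_{2B}(y)+C\,\T_r\mu(x),\qquad y\in B=B(x,r).
\end{equation}

Let $M_\mu\nu(x)=\sup_{t>0}\nu(B(x,t))/\mu(B(x,t))$ for
$x\in\operatorname{supp}\mu$. From the definition of $\W$ and the Besicovitch
covering theorem,
\begin{equation}\label{max}
\W\nu\le(M_\mu\nu)^s\,\W\mu\quad d\mu\text{-a.e.},\qquad
\mu(\{M_\mu\nu>t\})\le C_n\,t^{-1}\|\nu\|.
\end{equation}
Kolmogorov's inequality then gives
\begin{equation}\label{kolm}
\int\Big(\frac{\W\nu}{\W\mu}\Big)^{t(p-1)}d\mu\le C\,\|\mu\|^{1-t}\|\nu\|^t,
\qquad0<t<1,
\end{equation}
provided $\W\mu<\infty$ $d\mu$-a.e. Applying \eqref{max} to $\mu_{2B}$, with
Lebesgue measure on $B=B(x,r)$ as the underlying measure, we find $y\in B$ with
$\W\mu_{2B}(y)\le C(r^{-\beta}\mu(2B))^s$. By \eqref{split},
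\begin{equation}\label{inf}
\inf_{B(x,r)}\W\mu\approx\T_r\mu(x).
\end{equation}
So $\W\mu\not\equiv\infty$ if and only if $\mu$ has finite tails, and then
$\inf_{\R^n}\W\mu=0$.

The first half of the next lemma is Lemma~3.2 of \cite{CV1}. The same argument
gives the second half.

\begin{lemma}\label{iter}
Let $\mu\ne0$ have finite tails. Then
\begin{align*}
\W((\W\mu)^r d\mu)&\ge c\,(\W\mu)^{1+rs}&&\text{if }r\ge0,\\
\W((\W\mu)^r d\mu)&\le C\,(\W\mu)^{1+rs}&&\text{if }1-p<r\le0.
\end{align*}
The constant $c$ is uniform for $r$ in bounded intervals.
\end{lemma}

\begin{proof}
Fix $x$, and let $F(t)=\T_t\mu(x)$. On $B(x,t)$ we have
$\W\mu\ge2^{-\beta s}F(t)$. Hence the left-hand side at $x$ is bounded from
below if $r\ge0$, and from above if $r\le0$, by
$$
2^{-\beta rs^2}\int_0^\infty F(t)^{rs}(-F'(t))\,dt
=\frac{2^{-\beta rs^2}}{1+rs}\,F(0)^{1+rs}.\qedhere
$$
\end{proof}

\section{Integral inequalities and pointwise estimates}\label{ineq}

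We begin with a domination principle. For $\nu=0$ it is the usual weak maximum
principle.

\begin{lemma}\label{dom}
Let $\omega,\nu\in M^+$ and $k\ge0$. If $\W\omega\le k+\W\nu<\infty$
$d\omega$-a.e., then $\W\omega\le C(k+\W\nu)$ everywhere.
\end{lemma}

\begin{proof}
Fix $x$ with $H=k+\W\nu(x)<\infty$. Call $t>0$ \emph{heavy} if $B=B(x,t)$
satisfies $\omega(B)>2^{p-1}C_n\,\nu(2B)$. For heavy $t$, \eqref{max} shows that
$M_{\omega_B}\nu_{2B}\le2^{1-p}$ on a subset of $B$ of positive
$\omega$-measure. So there is a point $y\in B$ at which the hypothesis holds and
$\W\nu_{2B}(y)\le\frac12\W\omega(y)$. By \eqref{split},
$$\W\omega(y)\le k+\tfrac12\W\omega(y)+C\,\T_t\nu(x).$$
Since $\W\omega(y)<\infty$, we obtain $\T_t\omega(x)\le C\,\W\omega(y)\le CH$.

Let $t_0\in[0,\infty]$ be the infimum of the heavy radii. Then
$\T_{t_0}\omega(x)\le CH$. For $t<t_0$ we have
$\omega(B(x,t))\le C\nu(B(x,2t))$, so the rest of the integral defining
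$\W\omega(x)$ is at most $C\,\W\nu(x)$.
\end{proof}

Next comes the Hardy inequality mentioned in the Introduction. Its starting
point, \eqref{weak} below, is a form of a capacitary estimate of Verbitsky
(\cite{V1}, Theorem~1.11).

\begin{lemma}\label{hardy}
Let $a>b>0$. Let $\omega,\nu,\mu\in M^+$, with $\nu,\mu\ne0$, and suppose that
$\W\nu$ and $\W\mu$ are finite $d(\omega+\mu)$-a.e. Then
$$
\int\frac{(\W\omega)^{a+p-1}}{(\W\nu)^b}\,\frac{d\mu}{(\W\mu)^{p-1}}
\le C\int\frac{(\W\omega)^a}{(\W\nu)^b}\,d\omega.
$$
\end{lemma}

\begin{proof}
The measure $dm=(\W\mu)^{1-p}d\mu$ is locally finite by \eqref{split}. We first
show that
\begin{equation}\label{weak}
m(\{\W\eta>t\})\le C\,t^{1-p}\|\eta\|,\qquad\eta\in M^+,\ t>0.
\end{equation}
Let $E\subset\{\W\eta>t\}$ be a bounded Borel set. For $z\in B(x,r)$ we have
$B(x,r)\subset B(z,2r)$. Averaging over $z$, and using Fubini's theorem and
H\"older's inequality, we get
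\begin{align*}
\int m_E(B(x,r))^s\,dm_E(x)&\le Cr^{-n}\int m_E(B(z,2r))^{p'}dz\\
&\le Cr^{-n}\int\mu(B(z,2r))^s\int_{E\cap B(z,2r)}(\W\mu)^{-p}\,d\mu\,dz\\
&\le C\int_E\mu(B(y,4r))^s\,(\W\mu(y))^{-p}\,d\mu(y).
\end{align*}
Integration against $r^{-\beta s-1}dr$ gives $\int\W m_E\,dm_E\le C_0\,m(E)$.
Thus $\W m_E\le2C_0$ on a subset of $E$ of $m$-measure at least $m(E)/2$. By the
first part of \eqref{max}, $M_{m_E}\eta>(t/2C_0)^{p-1}$ $dm$-a.e.\ on this
subset. The second part now yields \eqref{weak}.

Put $V=\W\omega$ and $U=\W\nu$. For $t,\tau>0$, let $F=\{V>t,\ V>\tau U\}$. On
$F^c$ we have $\W\omega_{F^c}\le t+\tau U$. By Lemma~\ref{dom} this bound holds
everywhere, up to a constant. Hence $V\le C_1(\W\omega_F+t+\tau U)$, and
$\W\omega_F>t$ wherever $V>3C_1\max(t,\tau U)$. By \eqref{weak},
$$
m(\{V>3C_1t,\ V/U>3C_1\tau\})\le C\,t^{1-p}\,\omega(\{V>t,\ V/U>\tau\}).
$$
Multiply by $t^{a-b+p-2}\tau^{b-1}$ and integrate over $t,\tau>0$. As $a-b>0$,
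the result is
$$\int V^{a-b+p-1}(V/U)^b\,dm\le C\int V^{a-b}(V/U)^b\,d\omega.\qedhere$$
\end{proof}

From now on $\sigma\ne0$, and \eqref{range} is assumed.

\begin{defn}
A pair of Borel functions $u,v\colon\R^n\to(0,\infty]$, finite $d\sigma$-a.e.,
is a \emph{supersolution} if $u\ge\W(v^ad\sigma)$ and $v\ge\W(u^bd\sigma)$
everywhere.
\end{defn}

For a supersolution, the measures $v^ad\sigma$ and $u^bd\sigma$ have finite
tails, and so they are locally finite. The following bounds appear in \cite{SO}
for $a,b<p-1$.

\begin{lemma}\label{lower}
Every supersolution satisfies $u\ge c\,(\W\sigma)^{\gamma_1}$ and
$v\ge c\,(\W\sigma)^{\gamma_2}$.
\end{lemma}

\begin{proof}
Let $B$ be a ball with $\sigma(B)>0$. By \eqref{split}, $u\ge\ep_0$ on $B$ for
some $\ep_0>0$. Suppose that $u\ge\ep_j(\W\sigma_B)^{r_j}$ on $B$, where
$0\le r_j\le\gamma_1$. Two applications of Lemma~\ref{iter} give the same bound
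with
$$\ep_{j+1}=c\,\ep_j^{\rho},\qquad r_{j+1}=1+as+\rho\,r_j,$$
where $c$ is independent of $j$ and $B$. Starting from $r_0=0$, we have
$r_j\uparrow\gamma_1$ and $\ep_j\to c^{1/(1-\rho)}$. Let $j\to\infty$, and then
let $B$ increase to $\R^n$. This proves the bound for $u$. The bound for $v$
follows by one more application of Lemma~\ref{iter}.
\end{proof}

We can now prove that \eqref{kappa} is necessary.

\begin{lemma}\label{nec}
Every supersolution satisfies
$$\kappa(B)^{\frac1{1-\rho}}\le C\int_Bv^a\,d\sigma$$
for all balls $B$. Consequently, $u\ge c\,\K\sigma$.
\end{lemma}

\begin{proof}
We may assume that $\sigma(B)>0$, and replace $\sigma$ by $\sigma_B$. Put
$d\lambda=v^ad\sigma$ and $d\mu=u^bd\sigma$, and let $\nu\ne0$ be a finite
measure.

Suppose first that $a>b$. Let $U=\W\nu$ and $h=U/u$. Since $u\ge\W\lambda$,
\eqref{kolm} gives
\begin{equation}\label{hbound}
\int h^{abs}\,d\lambda\le C\,\|\lambda\|^{1-\rho}\|\nu\|^\rho.
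\end{equation}
In particular, $U<\infty$ $d\sigma$-a.e. For $j\ge1$, let
$$
d\omega=\chi_{\{h\le j\}}U^b\,d\sigma,\qquad V=\W\omega,\qquad
I=\int V^ad\sigma=\int(V/v)^a\,d\lambda.
$$
Since $\omega\le j^b\mu$, we have $V\le j^{bs}v$, so $I<\infty$. From
$v\ge\W\mu$ and Lemma~\ref{hardy},
$$
\int(V/v)^{a+p-1}h^{-b}\,d\lambda
=\int\frac{V^{a+p-1}}{U^b}\frac{d\mu}{v^{p-1}}
\le C\int\frac{V^a}{U^b}\,d\omega\le CI.
$$
H\"older's inequality with the exponent $\frac{a+p-1}{a}$ now yields
$$
I\le(CI)^{\frac a{a+p-1}}\Big(\int h^{abs}\,d\lambda\Big)^{\frac{p-1}{a+p-1}}.
$$
By \eqref{hbound}, $I\le C\|\lambda\|^{1-\rho}\|\nu\|^\rho$. Letting
$j\to\infty$, we obtain $\kappa(B)\le C\|\lambda\|^{1-\rho}$.

If $a=b$, then $as<1$, and $w=\min(u,v)$ satisfies $w\ge\W(w^ad\sigma)$. By
\eqref{kolm} for the measure $w^ad\sigma\le d\lambda$,
$$
\int(\W\nu)^ad\sigma=\int(\W\nu/w)^a\,w^ad\sigma\le C\,\|\lambda\|^{1-as}\|\nu\|^{as}.
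$$
Applying this inequality twice gives the same bound for $\kappa(B)$.
\end{proof}

\begin{lemma}\label{moment}
If $\kappa(B)<\infty$, then $\W\sigma_B<\infty$ $d\sigma$-a.e.\ on $B$, and
$$\int_B(\W\sigma_B)^{a\gamma_2}\,d\sigma\le C\,\kappa(B)^{\frac1{1-\rho}}.$$
\end{lemma}

\begin{proof}
The potential of a Dirac mass has a positive lower bound on $B$. So
\eqref{kappa} gives $\W\sigma_B\in L^a(B,d\sigma)$, which proves the first
assertion. Let
$$E=B\cap\{\W\sigma_B\le j\},\qquad d\nu=(\W\sigma_E)^{a\gamma_2}d\sigma_E.$$
This is a finite measure. By Lemma~\ref{iter} and \eqref{gamma},
$$
\W\nu\ge c\,(\W\sigma_E)^{\gamma_1},\qquad
\W((\W\nu)^bd\sigma_B)\ge c\,(\W\sigma_E)^{\gamma_2}.
$$
Hence \eqref{kappa} yields $\|\nu\|\le C\kappa(B)\|\nu\|^\rho$. It remains to
let $j\to\infty$.
\end{proof}

Given $c_1,c_2\ge0$ and $\omega_1,\omega_2\in M^+$, we set
\begin{gather}
f=c_1+\W\omega_1,\qquad g=c_2+\W\omega_2,\notag\\
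\Phi_r=c_1+\T_r\omega_1+\T_r(g^ad\sigma)+(\T_r\sigma)^{\gamma_1}+\K_r\sigma,
\qquad\Phi=\Phi_0.\label{Phi}
\end{gather}
If $\Phi\not\equiv\infty$, then $\Phi_1(0)<\infty$. For zero data and
$\alpha=1$, $\Phi$ is the function in \eqref{mainest}, and the condition
$\Phi_1(0)<\infty$ is equivalent to \eqref{crit}.

\begin{theorem}\label{bilateral}
Let $\Lambda\ge1$. Let $u,v$ be positive Borel functions, finite $d\sigma$-a.e.,
such that everywhere in $\R^n$
\begin{equation}\label{approx}
\begin{aligned}
\Lambda^{-1}u&\le f+\W(v^ad\sigma)\le\Lambda u,\\
\Lambda^{-1}v&\le g+\W(u^bd\sigma)\le\Lambda v.
\end{aligned}
\end{equation}
Then, with constants that also depend on $\Lambda$,
\begin{equation}\label{est}
u\approx\Phi,\qquad v\approx g+\W(\Phi^bd\sigma),
\end{equation}
and, for all $r>0$,
\begin{equation}\label{tails}
\T_r(v^ad\sigma)\le C\,\Phi_r,\qquad\T_r(u^bd\sigma)\le C\,\Phi_r^{\theta}.
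\end{equation}
\end{theorem}

\begin{proof}
By \eqref{gamma}, $(\Lambda^{\gamma_1}u,\Lambda^{\gamma_2}v)$ is a
supersolution. Lemmas~\ref{lower} and \ref{nec}, together with \eqref{approx},
give $u\ge c\,\Phi$. For the upper bound, put
$$d\lambda=v^ad\sigma+d\omega_1,\qquad d\mu=u^bd\sigma,\qquad U=c_1+\W\lambda.$$
Then $U\approx u$, and $\lambda$ and $\mu$ have finite tails.

We first compare the two components:
\begin{equation}\label{comp}
\W\mu\le C\,U^\theta.
\end{equation}
This is an integral counterpart of the known pointwise inequality between the
components of the classical Lane--Emden system; see \cite{So}. Let
$E=\{\W\mu>U^\theta\}$. On $E$ we have $v\ge c\,U^\theta$, so by \eqref{theta},
$$
d\mu_E\le\chi_E\,u^bv^{-a}\,d\lambda\le C\,(\W\lambda)^{(p-1)(\theta-1)}d\lambda.
$$
The second half of Lemma~\ref{iter} gives $\W\mu_E\le C\,U^\theta$. On $E^c$,
for every $k>0$,
$$\W\mu_{E^c}\le U^\theta\le k^\theta+k^{\theta-1}U.$$
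The right-hand side is a constant plus a Wolff potential, and is finite
$d\mu$-a.e. By Lemma~\ref{dom},
$\W\mu_{E^c}(x)\le C(k^\theta+k^{\theta-1}U(x))$ for all $x$. Choosing $k=U(x)$
when $U(x)<\infty$, we obtain \eqref{comp}.

Now fix $x$. For $t>0$, let $B=B(x,t)$ and $U_t=c_1+\T_t\lambda(x)<\infty$. By
\eqref{comp} and \eqref{inf},
\begin{equation}\label{mutail}
\T_t\mu(x)\le C\,U_t^\theta.
\end{equation}
Hence \eqref{split} gives
$$
v\le C\,(g+\W\mu_{2B}+U_t^\theta)\ \text{ on }B,\qquad
u\le C\,(\W\lambda_{4B}+U_t)\ \text{ on }2B.
$$
Substituting the second bound into the first, and using \eqref{kappa} with
$\nu=\lambda_{4B}$, we find
\begin{align*}
\int_Bv^ad\sigma\le C\Big[&\int_Bg^ad\sigma+\kappa(2B)\,\lambda(4B)^\rho\\
&+U_t^{abs}\int_{2B}(\W\sigma_{2B})^ad\sigma+\sigma(B)\,U_t^{a\theta}\Big].
\end{align*}
For $y,z\ge0$ we have $y^{abs}z^a\le z^{a\gamma_2}+y^{a\theta}$, as one sees by
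considering the cases $y\le z^{\gamma_1}$ and $y>z^{\gamma_1}$. We apply this
inequality and Lemma~\ref{moment} to the third term, and Young's inequality to
the second. For every $\ep>0$, this gives
$$
\lambda(B)\le\ep\,\lambda(4B)+C_\ep\,\kappa(2B)^{\frac1{1-\rho}}+\omega_1(B)
+C\int_Bg^ad\sigma+C\,\sigma(2B)\,U_t^{a\theta}.
$$
Divide by $t^\beta$, raise to the power $s$, and integrate against $dt/t$ over
$(r,\infty)$. Since $U_t\le U_r$ there, we get, at the point $x$,
$$
U_r\le C\ep^s\,U_r+C_\ep\big[c_1+\T_r\omega_1+\T_r(g^ad\sigma)+\K_r\sigma\big]
+C\,U_r^{1-1/\gamma_1}\,\T_r\sigma.
$$
Choose $\ep$ small, and apply Young's inequality to the last term. As
$U_r<\infty$, it follows that $U_r\le C\,\Phi_r(x)$. Together with
\eqref{mutail}, this proves \eqref{tails}. Letting $r\to0$ gives
$u\le C\,\Phi$. The estimate of $v$ then follows from \eqref{approx}.
\end{proof}

\section{Existence of solutions}\label{exist}

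In this section $\alpha=1$ and $1<p<n$.

\begin{theorem}\label{existthm}
Let $\omega_1,\omega_2\in M^+$ and $c_1,c_2\ge0$. If \eqref{sysdata} has a
nontrivial solution, then $\Phi_1(0)<\infty$, and every nontrivial solution
satisfies \eqref{est}. Conversely, if $\Phi_1(0)<\infty$, then $\sigma$ is
diffuse, and \eqref{sysdata} has a nontrivial solution provided that
$\omega_1,\omega_2$ are diffuse.
\end{theorem}

\begin{proof}
By Theorem~\ref{KM}, a nontrivial solution satisfies \eqref{approx} with
$\Lambda=\Lambda(n,p)$. So the first statement follows from
Theorem~\ref{bilateral}.

Suppose that $\Phi_1(0)<\infty$. Then $\sigma,\omega_1,\omega_2$ have finite
tails, and $\kappa(B)<\infty$ for all balls. By Lemma~\ref{moment} and
\eqref{split}, $\W\sigma<\infty$ $d\sigma$-a.e. For $\eta\in M^+$, let $\eta^j$
be the restriction of $\eta$ to $B(0,j)\cap\{\W\eta\le j\}$. This is a finite
measure, and $\W\eta^j\le Cj$ by Lemma~\ref{dom}. Since $\sigma^j\uparrow\sigma$,
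the measure $\sigma$ is diffuse. The potentials $\W\omega_i$ are finite outside
a set of zero $p$-capacity (\cite{AH}, Proposition~6.3.12). So
$\omega_i^j\uparrow\omega_i$ if $\omega_i$ is diffuse.

We first solve the problem with data $\sigma^j,\omega_1^j,\omega_2^j$, using the
monotone iteration of \cite{CV1}. Take $j$ so large that $\sigma^j\ne0$. Let
$u_{j,0}=\ep\,(\W\sigma^j)^{\gamma_1}$, and
$$
v_{j,k}=c_2+\Uc(u_{j,k}^b\,\sigma^j+\omega_2^j),\qquad
u_{j,k+1}=c_1+\Uc(v_{j,k}^a\,\sigma^j+\omega_1^j).
$$
By induction and Theorem~\ref{KM}, these functions are well defined and bounded,
and
\begin{equation}\label{sup}
\sup u_{j,k+1}\le C_j\big(1+(\sup u_{j,k})^\rho\big),
\end{equation}
where $C_j$ does not depend on $k$. Since $\rho<1$, they are bounded uniformly
in $k$. By Lemma~\ref{iter},
$u_{j,1}\ge c\,\ep^\rho(\W\sigma^j)^{\gamma_1}\ge u_{j,0}$ for a small $\ep$
independent of $j$. It follows from \eqref{U} that $u_{j,k}$ and $v_{j,k}$ are
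nondecreasing in both indices. Their limits $u_j,v_j$ as $k\to\infty$ are
positive and $p$-superharmonic. By Theorem~\ref{TW} and monotone convergence,
$$\mu[u_j]=v_j^a\sigma^j+\omega_1^j,\qquad\mu[v_j]=u_j^b\sigma^j+\omega_2^j.$$
Passing to the limit in Theorem~\ref{KM}, we also get
\begin{equation}\label{KMj}
K^{-1}\W(v_j^a\sigma^j+\omega_1^j)\le u_j-c_1\le K\,\W(v_j^a\sigma^j+\omega_1^j),
\end{equation}
and the analogous bounds for $v_j-c_2$.

Now let $u=\lim_ju_j$ and $v=\lim_jv_j$. The quantity \eqref{Phi} increases with
the measures. Hence \eqref{tails}, applied to $(u_j,v_j)$, shows in the limit
that $v^ad\sigma$ and $u^bd\sigma$ have finite tails. Letting $j\to\infty$ in
\eqref{KMj} and using \eqref{inf}, we see that $u\not\equiv\infty$ and
$\inf u=c_1$. Likewise $\inf v=c_2$. Thus $u$ and $v$ are $p$-superharmonic, and
by Theorem~\ref{TW} they solve \eqref{sysdata}.
\end{proof}

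For special classes of solutions the constants $\kappa(B)$ can be dispensed
with. Put
$$r_1=\gamma_1+a\gamma_2,\qquad r_2=\gamma_2+b\gamma_1.$$
For $a=b=q$ both numbers equal $\frac{(1+q)(p-1)}{p-1-q}$, the exponent found in
\cite{CV1}.

\begin{cor}\label{energy}
System \eqref{sys} has a nontrivial solution
\begin{enumerate}
\item[(i)] with $u,v$ bounded if and only if $\w\sigma$ is bounded;
\item[(ii)] with $u\in L^{1,p}_0$ if and only if
$\int(\w\sigma)^{r_1}d\sigma<\infty$.
\end{enumerate}
If $a<1+p'b$, then {\rm(ii)} also holds with $v,r_2$ in place of $u,r_1$.
\end{cor}

\begin{proof}
If $u\in L^{1,p}_0$, then $\int uv^ad\sigma<\infty$ by \eqref{U}, and similarly
for $v$. So in each case necessity follows from Lemma~\ref{lower}.

Under each of the conditions, $\W\sigma<\infty$ $d\sigma$-a.e., and we can form
$u_j,v_j$ as above. If their limits $u,v$ are finite $d\sigma$-a.e., then
$v^ad\sigma$ and $u^bd\sigma$ have finite tails by \eqref{KMj}, and $(u,v)$ is a
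solution as before. In case (i) the constant in \eqref{sup} is independent of
$j$, and we are done.

Suppose that $\W\sigma\in L^r(d\sigma)$, where $r>a\gamma_2$. Note that
$a\gamma_2\ge b\gamma_1$. By \eqref{max}, H\"older's inequality, and the
boundedness of the maximal operator on $L^t(d\sigma^j)$ for $t>1$,
$$
\|u_j\|_{r/\gamma_1}\le C\,\|\W\sigma\|_r\,\|v_j\|_{r/\gamma_2}^{as},\qquad
\|v_j\|_{r/\gamma_2}\le C\,\|\W\sigma\|_r\,\|u_j\|_{r/\gamma_1}^{bs}.
$$
All these norms are taken with respect to $\sigma^j$, and are finite. Since
$\rho<1$, they are bounded in $j$. Thus $u\in L^{r/\gamma_1}(d\sigma)$ and
$v\in L^{r/\gamma_2}(d\sigma)$.

For $r=r_1$, H\"older's inequality and \eqref{U} give
$$\|\nabla u_{j,k+1}\|_{L^p}^p\le\int uv^ad\sigma<\infty,$$
and so $u\in L^{1,p}_0$ by weak compactness. The same argument applies to $v$
and $r=r_2$ as long as $r_2>a\gamma_2$, which is the condition $a<1+p'b$.
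\end{proof}

\section{$\Ac$-Laplace operators and integral systems}\label{other}

Let $\Ac(x,\xi)$ be a Carath\'eodory vector field, strictly monotone in $\xi$,
such that
\begin{gather*}
\Ac(x,\xi)\cdot\xi\ge c\,|\xi|^p,\qquad|\Ac(x,\xi)|\le C\,|\xi|^{p-1},\\
\Ac(x,t\xi)=|t|^{p-2}t\,\Ac(x,\xi),\qquad t\ne0.
\end{gather*}
Theorems~\ref{KM}--\ref{KKT} and inequalities \eqref{cacc}, \eqref{harnack} are
proved in the cited works for the operator ${\rm div}\,\Ac(x,\nabla\cdot)$.
Property \eqref{U} holds as well, with $\int\Ac(x,\nabla w)\cdot\nabla w\,dx$ in
place of $\|\nabla w\|_{L^p}^p$. Nothing else about the operator was used in
Sec.~\ref{exist}. Therefore Theorem~\ref{existthm} and Corollary~\ref{energy}
hold for this operator, with constants that also depend on the structural
constants.

The estimates of Sec.~\ref{ineq} also settle the corresponding integral system.
For $p=2$, $\W_{\alpha,2}$ is a multiple of the Riesz potential of order
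$2\alpha$. So the next theorem includes Lane--Emden systems for
$(-\Delta)^\alpha$, $0<\alpha<n/2$, understood in the integral sense.

\begin{theorem}
Let $1<p<\infty$, $0<\alpha<n/p$, $\omega_i\in M^+$, and $c_i\ge0$. The system
$$u=f+\W_{\alpha,p}(v^ad\sigma),\qquad v=g+\W_{\alpha,p}(u^bd\sigma)$$
has a positive solution, finite $d\sigma$-a.e., if and only if
$\Phi_1(0)<\infty$. This solution is unique and satisfies \eqref{est}.
\end{theorem}

\begin{proof}
Necessity and \eqref{est} follow from Theorem~\ref{bilateral}. If
$\Phi_1(0)<\infty$, then $\W\sigma<\infty$ $d\sigma$-a.e.\ by
Lemma~\ref{moment}. Hence $f+g<\infty$ $d\sigma$-a.e.\ by \eqref{split} and
\eqref{max}. Let $\sigma^j$ be the restriction of $\sigma$ to
$$E_j=B(0,j)\cap\{\W\sigma+f+g\le j\}.$$
Iterate the system for $\sigma^j$, starting from $\ep(\W\sigma^j)^{\gamma_1}$.
As in Sec.~\ref{exist}, the iterates are nondecreasing in both indices, and for
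fixed $j$ they are uniformly bounded on $E_j$. By \eqref{tails}, their limit is
a solution which is finite $d\sigma$-a.e.

If $(u,v)$ and $(\tilde u,\tilde v)$ are two solutions, then $u\le M\tilde u$
for some $M\ge1$, by \eqref{est}. The equations give $v\le M^{bs}\tilde v$, and
then $u\le M^\rho\tilde u$. Repeating this, we get $u\le\tilde u$. By symmetry
the solutions coincide.
\end{proof}

\section{Uniqueness}\label{unique}

We return to $\alpha=1$. The scaling argument just used goes back to
Krasnoselskii \cite{Kr}, and was combined with bilateral estimates in \cite{PV}.
To apply it to all solutions of \eqref{sysdata}, we need a comparison principle
which does not require limits at infinity. Its proof uses test functions that
depend on the ratio of the two solutions. This device is classical \cite{BO},
\cite{DS}, and has recently been used for measure data in bounded domains in
\cite{DKM}.

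\begin{lemma}\label{cp}
Let $w_1,w_2\ge0$ be $p$-superharmonic in $\R^n$, with diffuse Riesz measures.
If $\mu[w_1]\le\mu[w_2]$ and $\inf w_1\le\inf w_2$, then $w_1\le w_2$.
\end{lemma}

\begin{proof}
We may assume that both infima are zero. In this proof let
$$u=1+w_1,\quad v=1+w_2,\quad h=u/v,\quad X=Du/u,\quad Y=Dv/v.$$
By Theorem~\ref{KM}, $h\le L:=K^2$. By \eqref{cacc}, $\log u$ and $\log v$
belong to $W^{1,p}_{\rm loc}$. Hence so does $h$, and $\nabla h=h(X-Y)$. We must
show that $h\le1$ a.e.

Put $N=\frac n{n-p}$, and define $\delta\in(0,p-1)$ and $q$ by
$$q=(p-1)(1+\delta)=N(p-1-\delta).$$
This $q$ is admissible in \eqref{harnack}. The weight $G=v^{p-1-\delta}$
satisfies
$$G\le v^{p-1}=G^{1/p'}v^{q/p}\le v^q=G^N.$$
Write $A(\xi)=|\xi|^{p-2}\xi$ and $Q=(A(X)-A(Y))\cdot(X-Y)$. Then
$Q\ge c\,(|X|+|Y|)^{p-2}|X-Y|^2$. Considering separately the case
$|X-Y|\le\tau|Y|$ and its complement, we deduce
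\begin{equation}\label{alg}
|X-Y|^p\le\tau^p|Y|^p+C\tau^{-1}Q,\qquad0<\tau\le1.
\end{equation}

Fix $\ell\ge1$ and a nonnegative $\eta\in C_0^\infty(\R^n)$. Let
\begin{gather*}
z=(h-\ell)_+,\qquad\vp=z^{p+1}\eta,\qquad Z=z^p\eta\,|X-Y|,\\
I=\int GZ^p\,dx,\qquad J=\int_{\{h>\ell\}}v^q|\nabla\eta|^p\,dx.
\end{gather*}
Since $v\le u$ where $z>0$, \eqref{cacc} for $u$ and $v$ shows that $I<\infty$.
Using \eqref{cacc} for $v$ once more, we have
\begin{equation}\label{H}
\int G\,\big(|\nabla\vp|^p+\vp^p|Y|^p\big)\,dx\le C(I+J).
\end{equation}

We claim that $I\le CJ$. Let
$$\psi(t)=(t-\ell)_+^{p^2},\qquad\Psi(t)=\int_0^t\tau^{p-1}\psi'(\tau)\,d\tau,$$
so that $\psi(h)\le\Psi(h)\le L^{p-1}\psi(h)$. Let
$\zeta=\eta^p\min\{1,(2-v/k)_+\}$. This function vanishes where $v\ge2k$, and
hence where $u\ge2Lk$. By Theorem~\ref{KKT}, we may test the equation for $u$
with $\psi(h)\zeta$ and the equation for $v$ with $\Psi(h)\zeta$. We subtract,
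and use $\mu[u]\le\mu[v]$ and $h^{p-1}A(Dv)=u^{p-1}A(Y)$, to obtain
$$
\int u^{p-1}h\,\psi'(h)\,Q\,\zeta\,dx
\le C\int\psi(h)\big(|Du|^{p-1}+|Dv|^{p-1}\big)|\nabla\zeta|\,dx.
$$
The terms in which the gradient falls on the cutoff in $v$ are bounded by a
multiple of
$$
\frac1k\int_{\{k\le v\le u\le2Lk\}\cap\,{\rm supp}\,\eta}\big(|Du|^p+|Dv|^p\big)\,dx.
$$
This tends to zero as $k\to\infty$, again by Theorem~\ref{KKT}. Therefore, by
H\"older's inequality and \eqref{H},
\begin{align*}
\int v^{p-1}z^{p^2-1}Q\,\eta^p\,dx
&\le C\int v^{p-1}z^{p^2}\eta^{p-1}(|X|+|Y|)^{p-1}|\nabla\eta|\,dx\\
&\le C\int v^{p-1}(\vp|Y|+Z)^{p-1}|\nabla\eta|\,dx\\
&\le C\,(I+J)^{1/p'}J^{1/p}.
\end{align*}
Now \eqref{alg} with $\tau=\ep z$, where $\ep\le1/L$, gives
$$I\le C\ep^p(I+J)+C\ep^{-1}(I+J)^{1/p'}J^{1/p}.$$
The claim follows by taking $\ep$ small.

By the claim, \eqref{H}, and Sobolev's inequality for $G^{1/p}\vp$,
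\begin{equation}\label{DG}
\int v^q\big[(h-\ell)_+^{p+1}\eta\big]^{pN}dx
\le C\Big(\int_{\{h>\ell\}}v^q|\nabla\eta|^p\,dx\Big)^N.
\end{equation}
We finish with De Giorgi's iteration. For $\tau,R>0$, let
$\ell_j=1+(2-2^{-j})\tau$, $B_j=B(0,(1+2^{-j})R)$, and
$$J_j=R^{-n}\int_{B_j\cap\{h>\ell_j\}}v^q\,dx.$$
With the usual cutoffs, \eqref{DG} gives $J_{j+1}\le C_\tau C^jJ_j^N$, where the
constants are independent of $R$. Since $N>1$, we have $J_j\to0$ provided that
$J_0$ is below a threshold independent of $R$. On $\{h>1+\tau\}$ we have
$w_1>\tau$, and so $v\le u\le(1+1/\tau)w_1$. By \eqref{harnack},
$$J_0\le C_\tau\Big(\inf_{B(0,2R)}w_1\Big)^q\to0\qquad\text{as }R\to\infty.$$
Thus $h\le1+2\tau$ a.e.\ in $B(0,R)$ for all large $R$. Since $\tau$ is
arbitrary, $h\le1$ a.e.
\end{proof}

\begin{theorem}\label{uniquethm}
Let $\omega_1,\omega_2\in M^+$ be diffuse, and let $c_1,c_2\ge0$. Then
\eqref{sysdata} has at most one nontrivial solution.
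\end{theorem}

\begin{proof}
Let $(u,v)$ and $(\tilde u,\tilde v)$ be nontrivial solutions. By
Theorem~\ref{existthm}, all four Riesz measures are diffuse, and
$u\le M\tilde u$ for some $M\ge1$. Then
$$\mu[v]\le M^b\mu[\tilde v]=\mu[M^{bs}\tilde v],\qquad\inf v\le\inf M^{bs}\tilde v.$$
So $v\le M^{bs}\tilde v$ by Lemma~\ref{cp}. In the same way,
$u\le M^\rho\tilde u$. By induction, $u\le M^{\rho^k}\tilde u$ for all $k$.
Hence $u\le\tilde u$, and then $v\le\tilde v$. The reverse inequalities follow
by symmetry.
\end{proof}

Theorems~\ref{existthm} and \ref{uniquethm}, with zero data, give the Theorem
stated in the Introduction. If $\omega_1=\omega_2=0$, the condition
$\Phi_1(0)<\infty$ is equivalent to \eqref{crit} for all $c_1,c_2$. This gives
the parametrization of positive solutions by their infima.

\begin{rmk}
The proofs of Lemma~\ref{cp} and Theorem~\ref{uniquethm} apply without change to
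the fields $\Ac$ of Sec.~\ref{other} which satisfy
$$(\Ac(x,\xi)-\Ac(x,\xi'))\cdot(\xi-\xi')\ge c\,(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2.$$
\end{rmk}

Finally, we show that the common coefficient in \eqref{sys} is essential.

\begin{theorem}\label{counter}
Let $1<p<n$, and assume \eqref{range}. There are bounded, smooth, radial
functions $\sigma_1,\sigma_2\ge0$, with $\w\sigma_1$ and $\w\sigma_2$ bounded,
such that the system
$$-\Delta_pu=\sigma_1v^a,\qquad-\Delta_pv=\sigma_2u^b\qquad\text{in }\R^n$$
has a continuum of positive, bounded, radial $C^1$ solutions tending to zero at
infinity.
\end{theorem}

\begin{proof}
Let $\beta=n-p$, $R_j=\exp(\exp(j^2))$, and $S_j=\{R_j\le|x|\le2R_j\}$. Fix a
radial function $\zeta\in C_0^\infty(\{1<|x|<2\})$ with $\zeta\ge0$,
$\zeta\not\equiv0$. Let $\sigma_1$ and $\sigma_2$ be the sums of
$2^{-j}R_j^{-p}\zeta(x/R_j)$ over the odd and the even $j\ge1$, respectively.
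For a bounded radial $F\ge0$, the function
\begin{equation}\label{radial}
\Rc F(x)=c_{n,p}\int_{|x|}^\infty\Big(t^{-\beta}\int_{B(0,t)}F\,dy\Big)^s\frac{dt}t,
\end{equation}
if finite, is a $C^1$ solution of $-\Delta_pw=F$ tending to zero at infinity. We
have $\Rc\sigma_i\le C\sum_j2^{-js}$, so $\w\sigma_i$ is bounded by
Theorem~\ref{KM}.

Let $e_j=a$ for odd $j$, and $e_j=b$ for even $j$. For $\tau>0$, define
$y_j=y_j(\tau)$ by
$$y_0=\tau,\qquad2^{-j}y_j^{e_j}=y_{j-1}^{p-1}.$$
The numbers $L_j=\log(1/y_j)$ satisfy $L_{j+2}=L_j/\rho-O(j+1)$, where the error
does not depend on $\tau$. Hence, for all sufficiently small $\tau$, we have
$L_j\approx\rho^{-j/2}$ and $L_{j+2}-L_j\to\infty$. Here and below the constants
may depend on $\tau$. Consequently,
\begin{equation}\label{y}
y_j<1,\qquad\sum_{i\ge0}y_{j+2i}\le Cy_j,\qquad
\Big(\frac{R_{j-1}}{R_j}\Big)^{\beta s}\le C\min(y_{j-1},y_j).
\end{equation}

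Put $\vp=\sum_{j\ge1}y_j\chi_{S_j}$. We claim that
\begin{equation}\label{shell}
\begin{aligned}
\Rc(\sigma_2\vp^b)&\approx\vp\quad\text{on }S_j\text{ for odd }j,\\
\Rc(\sigma_1\vp^a)&\approx\vp\quad\text{on }S_j\text{ for even }j.
\end{aligned}
\end{equation}
In either case the source is carried by the shells $S_k$ with $k-j$ odd, and its
mass on $S_k$ is
$$m_k=c\,2^{-k}y_k^{e_k}R_k^\beta=c\,y_{k-1}^{p-1}R_k^\beta.$$
The shell $S_{j+1}$ alone gives the lower bound $c\,y_j$. For the upper bound,
note that $\sum_{i<k}m_i\le CR_{k-1}^\beta\le Cm_k$ by \eqref{y}. The part of
\eqref{radial} over $(R_j,R_{j+1})$ is therefore at most
$C(R_{j-1}/R_j)^{\beta s}\le Cy_j$. The part over $(R_k,R_{k+2})$, where
$k=j+1,j+3,\dots$, is at most $Cy_{k-1}$. Summing and using \eqref{y}, we obtain
\eqref{shell}.

The map $\mathcal Sw=\Rc(\sigma_1[\Rc(\sigma_2w^b)]^a)$ is monotone and
homogeneous of degree $\rho<1$, and it depends only on the values of $w$ on the
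even shells. On those shells $\mathcal S\vp\approx\vp$ by \eqref{shell}. So, for
small $\ep>0$,
$$\ep\vp\le\mathcal S(\ep\vp),\qquad\mathcal S(\vp/\ep)\le\vp/\ep$$
there. The iterates $\mathcal S^k(\ep\vp)$, $k\ge1$, increase to a fixed point
$u$, and the pair $u$, $v=\Rc(\sigma_2u^b)$ is a solution of the required kind.
It satisfies $u\approx y_{2i}(\tau)$ on $S_{2i}$. For $\tau<\tau'$,
$$\frac{y_{2i}(\tau)}{y_{2i}(\tau')}=\Big(\frac\tau{\tau'}\Big)^{\rho^{-i}}\to0
\qquad\text{as }i\to\infty.$$
Hence different values of $\tau$ give different solutions.
\end{proof}

\end{document}
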